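\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\mdim}{{\rm mdim}}
\newcommand{\Wdim}{{\rm Wdim}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\id}{{\rm id}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\bR}{{\mathbb R}}
\newcommand{\bZ}{{\mathbb Z}}
\newcommand{\bN}{{\mathbb N}}

\begin{document}

\title{Conditional dimension and embeddings over a factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when an extension system embeds in the product of its factor with a cubical shift. For every finitely generated group, amenable or not, this happens exactly when a conditional dynamical dimension is finite. Up to an additive constant depending on the group, four times this dimension is a sufficient number of coordinates, and twice this dimension suffices when the factor is a point. Both coefficients are optimal. For infinite amenable groups and factors with the uniform Rokhlin property and comparison, we obtain the sharp condition $\mdim(X|Y)<n/2$ on the conditional mean dimension.
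\end{abstract}

\maketitle

\section{Introduction}

Throughout, $\Gamma$ is a countable group, a {\it dynamical system} is an action of $\Gamma$ by homeomorphisms on a compact metrizable space, and $\pi\colon X\to Y$ is a factor map. A continuous map $f\colon X\to\bR^n$ has the {\it orbit map} $I_f(x)=(f(sx))_{s\in\Gamma}$. It is equivariant for the shift $(tv)_s=v_{st}$. We say that $X$ {\it embeds over $Y$ with $n$ coordinates} if $(\pi,I_f)$ is injective for some such $f$. Equivalently, $\pi$ is a restriction of the projection $Y\times([0,1]^n)^\Gamma\to Y$.

\begin{question}\label{question}
When does $X$ embed over $Y$, and how many coordinates are needed?
\end{question}

When $Y$ is a point, this is the shift embedding problem. After the work of Lindenstrauss \cite{Lin99}, the sharp condition $\mdim(X)<n/2$ was obtained for minimal $\bZ$-actions \cite{GT20}, for $\bZ^k$-actions with the marker property \cite{GQT19}, and for amenable group actions with the uniform Rokhlin property and comparison \cite{Nar24,GuL26}. Mean dimension does not suffice in general \cite{DL25}. Meyerovitch \cite{Mey26} therefore introduced a dynamical dimension $\dim(X,\Gamma)$, and asked whether some invariant captures all obstructions to embedding. He settled the distal case, and Shi \cite{Shi26} proved that $\dim(X,\bZ)<n/2$ suffices for every $\bZ$-action. For finite-dimensional spaces see \cite{GLM}.

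For factor maps, Liang \cite{Liang} introduced the conditional mean dimension $\mdim(X|Y)$, with two aims. The first was a Hurewicz inequality, on which see \cite{Tsu,HOST26}. The second was Question \ref{question}. Following \cite{GQS18}, it is stated in \cite[Theorem 2.11]{Liang} that $(D+1)n$ coordinates suffice when $\mdim(X|Y)<n/2$ and $Y$ has Rokhlin dimension $D$.

The usual general position method is not available over a factor. Take $Y=[0,1]$, $X=Y\times\{0,1\}$, $f(y,0)=1/2$ and $f(y,1)=y$. Every map close to $f$ identifies the two points of some fiber, although one coordinate is clearly enough. So embeddings over $Y$ need not be dense, and the approximation statement \cite[Lemma 2.12]{Liang} does not hold. We shall see that \cite[Theorem 2.11]{Liang} itself fails for the trivial group, and that a stronger conclusion holds over a large class of factors for infinite groups.

In Section 2 we define a conditional version $\dim(X|Y)$ of Meyerovitch's invariant. In Section 3 we use it to answer Question \ref{question} for finitely generated groups. Nothing is assumed about amenability, freeness, invariant measures, or the size of $Y$.

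\begin{theorem}\label{main}
Let $\Gamma$ be generated by $r\geq1$ elements. Then $X$ embeds over $Y$ with finitely many coordinates if and only if $\dim(X|Y)<\infty$. More precisely, $n$ coordinates suffice in each of the following cases:
\begin{enumerate}
\item $n\geq 4\dim(X|Y)+18r+8$;
\item $Y$ is a point and $n\geq 2\dim(X|Y)+18r+8$.
\end{enumerate}
For no $\Gamma$ can the coefficient $4$ or the coefficient $2$ be lowered, even with a larger additive constant.
\end{theorem}

Thus the Menger--N\"obeling coefficient $2$ persists for all finitely generated groups, but it doubles over a general factor. In Section 4 we show that the doubling disappears when the factor has good Rokhlin towers.

\begin{theorem}\label{sharp}
Let $\Gamma$ be an infinite amenable group. Suppose that $\Gamma\curvearrowright Y$ is free and has the uniform Rokhlin property and comparison. If $\mdim(X|Y)<n/2$, then $X$ embeds over $Y$ with $n$ coordinates. The constant $1/2$ is optimal for every such $Y$.
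\end{theorem}

The hypothesis on $Y$ holds for $\bZ^k$-actions with the marker property \cite{Nar24}, and for free actions of amenable groups on finite-dimensional spaces \cite{GlL26,KS20}. It passes to extensions \cite{Nar24}, so $Y$ may have infinite mean dimension.

Theorem \ref{main} has two ingredients. The first replaces the space of all maps by a smaller Baire space, built from equivariant changes of coordinates. It adapts Klee's shearing trick \cite{Klee55}, in the spirit of Isbell's embedding theorem for inverse limits \cite{Isbell59}, and gives an embedding criterion for all countable groups (Theorem \ref{doubling}). The second moves information along a real-valued flow on the Cayley graph. The information at each point is stored in a rational function, and neighbors exchange Laurent coefficients, so that rounding errors do not accumulate. Coding a point by a sparse partition of unity is taken from \cite{Shi26}. Turning real flows into integer ones is a familiar step in equidecomposition problems \cite{MU17}.

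The additive constant in Theorem \ref{main} is not optimal. In particular, we do not prove that $\dim(X,\Gamma)<n/2$ suffices for all actions of amenable groups.

\section{Conditional dimension and recodings}

In this section we introduce the invariants and the changes of coordinates, and give the examples behind the optimality statements. Fix a compatible metric $\rho$ on $X$. Euclidean spaces carry the maximum norm.

\subsection{Conditional dimensions}

For a finite open cover $\cW$ of $X$, put $\ord(\cW,x)=\sum_{W\in\cW}1_W(x)-1$. Call $\cW$ {\it $\varepsilon$-fine over $Y$} if $W\cap\pi^{-1}(y)$ has diameter less than $\varepsilon$ for all $W\in\cW$ and $y\in Y$. Let $M_\Gamma(X)$ be the set of invariant Borel probability measures.

\begin{definition}
The {\it conditional dynamical dimension} is
$$\dim(X|Y):=\sup_{\varepsilon>0}\ \inf_{\cW}\ \sup_{\mu\in M_\Gamma(X)}\int\ord(\cW,x)\,d\mu(x),$$
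where $\cW$ runs over the covers that are $\varepsilon$-fine over $Y$. We set $\dim(X|Y)=0$ if $M_\Gamma(X)$ is empty.
\end{definition}

When $Y$ is a point and $M_\Gamma(X)\neq\emptyset$, this is $\dim(X,\Gamma)$ of \cite{Mey26}.

For amenable $\Gamma$ we use the following description of $\mdim(X|Y)$ \cite[Proposition 2.5]{Liang}. Put $\rho_F(x,x')=\max_{s\in F}\rho(sx,sx')$. Let $\Wdim_\varepsilon(X|Y,\rho_F)$ be the least dimension of a polyhedron $P$ admitting a continuous map $c\colon X\to P$ such that the fibers of $(\pi,c)$ have $\rho_F$-diameter less than $\varepsilon$. Then
\begin{equation}\label{wdim}
\mdim(X|Y)=\sup_{\varepsilon>0}\lim_F\frac{\Wdim_\varepsilon(X|Y,\rho_F)}{|F|},
\end{equation}
where the finite set $F$ becomes more and more left invariant.

\begin{proposition}\label{necessary}
If $X$ embeds over $Y$ with $n$ coordinates, then $\dim(X|Y)\leq n$.
\end{proposition}

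\begin{proof}
Let $f\colon X\to[0,1]^n$ give the embedding, and let $\varepsilon>0$. By compactness, every sufficiently fine open cover of $([0,1]^n)^\Gamma$ pulls back under $I_f$ to a cover that is $\varepsilon$-fine over $Y$. Invariant measures push forward to invariant measures. The shift on $([0,1]^n)^\Gamma$ has dynamical dimension $n$ for every countable group \cite[Theorem 8.1]{Mey26}, and the inequality follows.
\end{proof}

\subsection{Recodings}

For $f\in C(X,\bR^k)$, write $x\sim_f x'$ if $\pi(x)=\pi(x')$ and $I_f(x)=I_f(x')$. Call $f$ {\it $\varepsilon$-separating} if $x\sim_fx'$ implies $\rho(x,x')<\varepsilon$. By compactness of $X$, this is an open condition on $f$ in the uniform norm.

\begin{lemma}\label{factor}
Let $p\colon X\to Z$ be a continuous map to a metrizable space, and let $\psi\in C(X,\bR^k)$.
\begin{enumerate}
\item If $\psi$ is constant on the fibers of $p$, then $\psi=h\circ p$ for some $h\in C(Z,\bR^k)$.
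\item If $p(x)=p(x')$ implies $\|\psi(x)-\psi(x')\|<\delta$, then $\|\psi-h\circ p\|<\delta$ for some $h\in C(Z,\bR^k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Tietze's theorem we may assume that $p$ is onto. Then $p$ is a quotient map, which gives (1). In (2), each $p(x)$ has a neighborhood on whose preimage $\|\psi-\psi(x)\|<\delta$. Combine finitely many of the values $\psi(x)$ by a partition of unity on $Z$.
\end{proof}

A {\it recoding} of $\bR^n$ is an equivariant homeomorphism $\Phi$ of $Y\times(\bR^n)^\Gamma$ that preserves the $Y$-coordinate. Recodings form a group, which acts on $C(X,\bR^n)$ by
$$(\pi,I_{\Phi f})=\Phi\circ(\pi,I_f).$$
The relations $\sim_{\Phi f}$ and $\sim_f$ coincide. The map $f\mapsto\Phi f$ is continuous, because $\Phi$ is uniformly continuous on each compact set $Y\times([-C,C]^n)^\Gamma$. Every linear automorphism of $\bR^n$ defines a recoding.

Write $f\simeq f'$ if $f'=\Phi f$ for some recoding $\Phi$. Maps with fewer than $n$ coordinates are padded with zeros.

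\begin{lemma}\label{exchange}
The following hold in $\bR^n$.
\begin{enumerate}
\item Suppose that $(g,\psi)$ has at most $n$ coordinates, and that $x\sim_gx'$ implies $\psi(x)=\psi(x')$. Then $(g,\psi)\simeq g$.
\item Let $g,g'\in C(X,\bR^k)$ with $k<n$. Suppose that the mixed maps $(g'_1,\dots,g'_i,g_{i+1},\dots,g_k)$, $0\leq i\leq k$, all define the same relation $\sim$. Then $g\simeq g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By Lemma \ref{factor}, $\psi=h\circ(\pi,I_g)$ with $h$ continuous. The shear
$$(y,a,b)\mapsto\big(y,\ a,\ (b_s+h(sy,sa))_{s\in\Gamma}\big)$$
is a recoding that sends $(g,0)$ to $(g,\psi)$.

(2) Two consecutive mixed maps $u,u'$ differ only in one coordinate $i$. By (1) and a permutation of coordinates, $u\simeq(u,u'_i)\simeq(u',u_i)\simeq u'$.
\end{proof}

For $N\leq n$, put
$$\cA_{N,n}=\{f\in C(X,\bR^n): f\simeq g\text{ for some }g\in C(X,\bR^N)\}.$$
Its closure is a nonempty complete metric space, invariant under recodings.

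\begin{theorem}\label{doubling}
Let $\Gamma$ be any countable group. Suppose that for every $\varepsilon>0$ there is an $\varepsilon$-separating map $X\to\bR^N$. Then $X$ embeds over $Y$ with $2N$ coordinates.
\end{theorem}

\begin{proof}
By Baire's theorem it is enough to show, for each $\varepsilon$, that the $\varepsilon$-separating maps are dense in $\cA_{N,2N}$. Let $f=\Phi(g,0)$ with $g\in C(X,\bR^N)$, and let $\delta>0$. Choose an $\varepsilon$-separating $g'\in C(X,\bR^N)$ such that $x\sim_{g'}x'$ implies $\|g(x)-g(x')\|<\delta$. By Lemma \ref{factor} there is $g''=h\circ(\pi,I_{g'})$ with $\|g-g''\|<\delta$.

For $\eta>0$, Lemma \ref{exchange} gives $(g'',\eta g')\simeq g'$. So $\Phi(g'',\eta g')$ lies in $\cA_{N,2N}$ and is $\varepsilon$-separating. It is close to $f$ when $\delta$ and then $\eta$ are small.
\end{proof}

\subsection{Examples}

Let $T\subseteq\bR^2$ be a tripod with center $0$, as in \cite{LT14}. A walk around $T$ at constant speed, going out and back along each leg in turn, defines $\alpha_0\colon S^1\to T$ with $\alpha_0(u)\neq\alpha_0(-u)$. Extend $\alpha_0$ radially to the disc. Fix $k\geq1$, let $D\subseteq\bR^{2k}$ be the product of $k$ discs, and put $S=\partial D$ and $P=T^k$. The product map $\alpha\colon D\to P$ satisfies
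$$\alpha(u)\neq\alpha(-u)\qquad\text{for all }u\in S.$$
By the Borsuk--Ulam theorem, $P$ does not embed in $\bR^{2k-1}$. The trivial action on $P$ therefore shows that the coefficient $2$ in Theorem \ref{main} is optimal. The next proposition does the same for the coefficient $4$.

\begin{proposition}\label{four}
For every $\Gamma$ and $k\geq1$ there is a factor map with $\dim(X|Y)\leq k$ such that every embedding of $X$ over $Y$ needs at least $4k$ coordinates.
\end{proposition}

\begin{proof}
For $q\in S$ and $z\in P$, put
$$\lambda_q(z)=\frac{\|z-\alpha(-q)\|-\|z-\alpha(q)\|}{\|z-\alpha(-q)\|+\|z-\alpha(q)\|}\in[-1,1].$$
For $p\in D$, define $h_{p,q}\colon P\to P$ by $h_{p,q}(z)=\alpha(\lambda_q(z)p)$. Then
$$h_{-p,-q}=h_{p,q},\qquad h_{p,q}(\alpha(\pm q))=\alpha(\pm p).$$
The set $H=\{\id\}\cup\{h_{p,q}:p\in D,\ q\in S\}$ is compact in $C(P,P)$. Put
$$Y=H^{\bN},\qquad X=\{(y,z)\in Y\times P^{\bN}: z_t=y_t(z_{t+1})\text{ for all }t\}.$$
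Let $\pi$ be the projection, and let $\Gamma$ act trivially. The map $\pi$ is onto, since inverse limits of nonempty compact spaces are nonempty.

The pair $(y,z_t)$ determines $z_1,\dots,z_t$. Hence $(y,z)\mapsto z_t$ is $\varepsilon$-separating for large $t$. Pulling back fine covers of $P$ of order $k$ gives $\dim(X|Y)\leq k$.

Suppose that $f\colon X\to\bR^n$ is injective on every fiber. For $(p,q)\in D\times S$, define $x_t(p,q)\in X$ as follows. Its coordinate $y_t$ is $h_{p,q}$, and $y_i=\id$ for $i\neq t$. Its coordinate $z_i$ is $\alpha(p)$ for $i\leq t$ and $\alpha(q)$ for $i>t$. Let $x_\infty(p)$ be the point with $y_i=\id$ and $z_i=\alpha(p)$ for all $i$. The maps
\begin{align*}
G_t(p,q)&=f(x_t(p,q))-f(x_t(-p,-q)), &&(p,q)\in D\times S,\\
G_\infty(p)&=f(x_\infty(p))-f(x_\infty(-p)), &&p\in S,
\end{align*}
are odd. They never vanish, since each compares two distinct points of one fiber.

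As $t\to\infty$, $x_t(p,q)$ tends to $x_\infty(p)$ uniformly. Fix $t$ so large that $\|G_t(p,q)-G_\infty(p)\|<\min_S\|G_\infty\|$ on $S\times S$. Extend $G_t$ over $S\times D$ by
$$(p,uq)\mapsto uG_t(p,q)+(1-u)G_\infty(p),\qquad q\in S,\ 0\leq u\leq1.$$
We obtain an odd continuous map from $\partial(D\times D)\cong S^{4k-1}$ to $\bR^n\setminus\{0\}$. By the Borsuk--Ulam theorem, $n\geq4k$.
\end{proof}

\begin{remark}
Since $P\subseteq\bR^{2k}$, this example shows that $2N$ is the exact bound in Theorem \ref{doubling} when $N$ is even. For the trivial group, the example has $\mdim(X|Y)\leq k$ and $Y$ has Rokhlin dimension $0$. So \cite[Theorem 2.11]{Liang}, which would give $2k+1$ coordinates, fails for that group.
\end{remark}

\begin{example}\label{half}
Let $\Gamma$ be infinite amenable, let $Y$ be arbitrary, and let $X=Y\times P^\Gamma$. Then $\mdim(X|Y)\leq k$ by \eqref{wdim}. We claim that an embedding over $Y$ given by $f\colon X\to\bR^n$ has $n\geq2k$. This is the optimality statement in Theorem \ref{sharp}.

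By compactness there is a finite $K\subseteq\Gamma$ with the following property. If two points of one fiber have entries $\alpha(u)$ and $\alpha(-u)$ at the identity, with $u\in S$, then their images under $I_f$ differ on $K$. For finite $F\subseteq\Gamma$ and $u\in\partial(D^F)$, let $x(u)$ have entries $\alpha(u_s)$ for $s\in F$, with all other coordinates fixed. Then $I_f(x(u))-I_f(x(-u))$ restricted to $KF$ is odd in $u$ and never zero. Hence $2k|F|\leq n|KF|$, and the claim follows by taking F{\o}lner sets.
\end{example}

\begin{example}
Conditional dimension is not controlled by the fibers. Let $\Gamma$ be infinite amenable, $X=[-1,1]^\Gamma$ and $Y=X/\pm1$. Fibers have at most two points, so the conditional metric mean dimension of \cite{Liang} is zero for every metric.

For small $\varepsilon$, a map $c$ as in the definition of $\Wdim_\varepsilon(X|Y,\rho_F)$ separates $u$ from $-u$ on $\partial[-1,1]^F\times\{0\}$. A $d$-dimensional polyhedron embeds in $\bR^{2d+1}$, so the Borsuk--Ulam theorem gives $2\Wdim_\varepsilon(X|Y,\rho_F)+1\geq|F|$. Thus $\mdim(X|Y)\geq1/2$, and \cite[Question 4.4]{Liang} has a negative answer.
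\end{example}

\section{Proof of Theorem \ref{main}}

In this section $\Gamma$ is generated by $s_1,\dots,s_r$, and $\omega(t)=\min(1,\max(0,t))$. The main lemma says that a vector which is short on average can be recoded into one which is short everywhere.

\begin{lemma}\label{transport}
Let $k,\Lambda\geq1$ be integers. Let $L\colon X\to[0,k]$ be continuous, with $\int L\,d\mu<\Lambda$ for all $\mu\in M_\Gamma(X)$. Let $w=(w_0,\dots,w_{k-1})\in C(X,\bR^k)$ satisfy $w_j(x)=0$ whenever $j\geq L(x)$. Then there are $J\in C(X,\bR^r)$ and $\widetilde w\in C(X,\bR^{\Lambda+8r})$ such that
$$(L,J,w)\simeq(L,J,\widetilde w)\quad\text{in }\bR^n,\text{ for every }n\geq\max(k,\Lambda)+9r+2.$$
In particular, these two maps define the same relation $\sim$.
\end{lemma}

\begin{proof}
{\it Step 1: a flow.} For $J\in C(X,\bR^r)$, put
$$b_J(x)=\sum_{l=1}^r\big(J_l(s_l^{-1}x)-J_l(x)\big).$$
We claim that $L+b_J<\Lambda$ for some $J$. Otherwise the affine space $\{L+b_J\}$ misses the open convex set $\{F\in C(X):F<\Lambda\}$. A separating functional is positive and kills every $b_J$. After normalization it is an invariant probability measure $\mu$ with $\int L\,d\mu\geq\Lambda$, a contradiction. Fix such a $J$ and write $b=b_J$.

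{\it Step 2: interpolating functions.} Fix a set $A$ of $2r$ distinct real numbers $a_l^+,a_l^-$, $1\leq l\leq r$. We work with real rational functions $R(z)$ whose finite poles lie in $A$. Let $[R]_{a,m}$ be the coefficient of $(z-a)^m$ in the Laurent expansion at $a$, and let $o_a(R)$ be the order of $R$ at $a$. Let $\deg R$ be the degree of the numerator minus that of the denominator, with $\deg0=-\infty$. A nonzero $R$ has exactly
$$Z(R):=\deg R-\sum_{a\in A}o_a(R)$$
complex zeros outside $A$, counted with multiplicity.

For $\nu\in\bZ^A$ put $\Pi_\nu=\prod_a(z-a)^{\nu_a}$. For $a\in A$ and $m\in\bZ$, let $Q_{a,m,\nu}$ be $\Pi_\nu$ times the principal part at $a$ of $(z-a)^m/\Pi_\nu$. Then $\deg Q_{a,m,\nu}<\sum_{a'}\nu_{a'}$. For $m'<\nu_{a'}$, the coefficient $[Q_{a,m,\nu}]_{a',m'}$ is $1$ if $(a',m')=(a,m)$ and is $0$ otherwise. For $v\in\bR^A$ put
$$Q_{a,m}(v)=\sum_{\nu\in\bZ^A}\Big(\prod_{a'\in A}\max(0,1-|v_{a'}+2-\nu_{a'}|)\Big)Q_{a,m,\nu}.$$
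This is a convex combination, continuous in $v$, of terms with $v_{a'}+1<\nu_{a'}<v_{a'}+3$ for all $a'$. Hence
\begin{align}
\deg Q_{a,m}(v)&\leq\sum_{a'}v_{a'}+6r,\label{Qdeg}\\
[Q_{a,m}(v)]_{a',m'}&=\delta_{a,a'}\delta_{m,m'}\qquad\text{whenever }m'<v_{a'}+1.\label{Qcoef}
\end{align}

Let $E$ be the space of our rational functions whose degree and pole orders are at most $C_0$. Choose $C_0$ so that $E$ contains the polynomials of degree less than $k$, and all $Q_{a,m}(v)$ with $|m|\leq\|J\|+2$ and $\|v\|\leq\|J\|$. Fix a norm on this finite-dimensional space.

{\it Step 3: moving along the flow.} For $\tau\in[0,1]$, define $v^\tau(x)\in\bR^A$ by
$$v^\tau_{a_l^+}(x)=\tau J_l(x),\qquad v^\tau_{a_l^-}(x)=-\tau J_l(s_l^{-1}x).$$
The sum of its coordinates is $-\tau b(x)$. Put $\omega^\tau_{l,j}(x)=\omega(\tau J_l(x)-j)$. Call a continuous map $R\colon X\to E$ {\it $\tau$-admissible} if, for all $x$, all $l$ and all $j\in\bZ$,
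\begin{gather}
\deg R(x)\leq\max(L(x),-\tau b(x))+6r,\label{degree}\\
\omega^\tau_{l,j}(x)\,[R(x)]_{a_l^+,j}=\big(1-\omega^\tau_{l,j}(x)\big)\,[R(s_lx)]_{a_l^-,-j-1}.\label{glue}
\end{gather}
The polynomial $R_0(x)=\sum_jw_j(x)z^j$ is $0$-admissible.

Let $M>\|J\|$ be a large integer. Given an $(i/M)$-admissible $R_i$ with $i<M$, we construct an $((i+1)/M)$-admissible $R_{i+1}$. Write $\tau=i/M$ and $\tau'=(i+1)/M$, and set
$$e_{l,j}(x)=\big(\omega^{\tau'}_{l,j}(x)-\omega^\tau_{l,j}(x)\big)\big([R_i(x)]_{a_l^+,j}+[R_i(s_lx)]_{a_l^-,-j-1}\big).$$
This vanishes for $|j|>\|J\|+1$. Define
\begin{align*}
R_{i+1}(x)=R_i(x)&-\sum_{l,j}e_{l,j}(x)\,Q_{a_l^+,j}(v^\tau(x))\\
&+\sum_{l,j}e_{l,j}(s_l^{-1}x)\,Q_{a_l^-,-j-1}(v^\tau(x)).
\end{align*}
It is continuous with values in $E$. Since $L\geq0$, the right side of \eqref{degree} is nondecreasing in $\tau$. So \eqref{Qdeg} gives \eqref{degree} for $R_{i+1}$ and $\tau'$.

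To check \eqref{glue}, fix $x,l,j$, and put $t=\tau J_l(x)$ and $\omega'=\omega^{\tau'}_{l,j}(x)$. Note that $|\tau'J_l(x)-t|<1$. If $\omega'>0$, then $j<t+1$, and \eqref{Qcoef} gives
$$[R_{i+1}(x)]_{a_l^+,j}=[R_i(x)]_{a_l^+,j}-e_{l,j}(x).$$
If $\omega'<1$, then $-j-1<-t+1$, and \eqref{Qcoef} gives
$$[R_{i+1}(s_lx)]_{a_l^-,-j-1}=[R_i(s_lx)]_{a_l^-,-j-1}+e_{l,j}(x).$$
On the other hand, \eqref{glue} for $R_i$ and $\tau$ implies
$$\omega'[R_i(x)]_{a_l^+,j}-(1-\omega')[R_i(s_lx)]_{a_l^-,-j-1}=e_{l,j}(x).$$
Together these give \eqref{glue} for $R_{i+1}$ and $\tau'$.

{\it Step 4: comparing two points.} Suppose that $x\sim_{(L,J)}x'$. Put
$$\Delta_i(s)=R_i(sx)-R_i(sx'),\qquad\sigma_i=\sup_{s\in\Gamma}\|\Delta_i(s)\|<\infty.$$
The formula for $R_{i+1}$ is linear in $R_i$, and its coefficients are the same along the two orbits. Also $|\omega^{\tau'}_{l,j}-\omega^\tau_{l,j}|\leq\|J\|/M$. Hence
\begin{equation}\label{small}
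\|\Delta_{i+1}(s)-\Delta_i(s)\|\leq C_1\sigma_i/M,
\end{equation}
with $C_1$ independent of $M,i,s,x,x'$.

Let $\tau=i/M$. By \eqref{glue}, the coefficient $[R_i(x)]_{a,m}$ vanishes whenever $m\leq v^\tau_a(x)-1$. Thus a nonzero $\Delta_i(s)$ has $o_a(\Delta_i(s))>v^\tau_a(sx)-1$ for all $a\in A$. With \eqref{degree}, this gives
\begin{equation}\label{zeros}
Z(\Delta_i(s))<\max\big(L(sx)+\tau b(sx),\,0\big)+8r.
\end{equation}
The right side is at most $K:=\max(k,\Lambda)+8r$. For $i=M$ it is at most $\Lambda+8r$.

{\it Step 5: recoding.} Fix distinct real numbers $z_1,\dots,z_K$ outside $A$, and put $u_i(x)=(R_i(x)(z_1),\dots,R_i(x)(z_K))$. The nonzero $R\in E$ with $Z(R)<K$ lie in finitely many subspaces on which this evaluation is injective; the subspaces are given by bounds on $\deg$ and on the $o_a$. So there is $c>0$, independent of $M$, with
$$\max_j|R(z_j)|\geq c\|R\|\qquad\text{for all such }R.$$

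Suppose that $x$ and $x'$ are related by $\sim$ for a mixed map between $(L,J,u_i)$ and $(L,J,u_{i+1})$. Then, for each $s$ and $j$, one of $\Delta_i(s)$ and $\Delta_{i+1}(s)$ vanishes at $z_j$. By \eqref{small} and \eqref{zeros} we get $c\sigma_i\leq C_2\sigma_i/M$, with $C_2$ independent of $M$. Take $M>C_2/c$. Then $\sigma_i=0$.

Conversely, if $x\sim_{(L,J)}x'$ and $\sigma_i=0$, then $\sigma_{i+1}=0$ by \eqref{small}. So all the mixed maps define the same relation. They have $K+r+1<n$ coordinates, and Lemma \ref{exchange}(2) gives $(L,J,u_i)\simeq(L,J,u_{i+1})$.

A Vandermonde matrix gives $(L,J,w)\simeq(L,J,u_0)$. Finally, let $\widetilde w$ consist of the first $\Lambda+8r$ coordinates of $u_M$. By \eqref{zeros} with $i=M$, the relation $x\sim_{(L,J,\widetilde w)}x'$ implies $u_M(x)=u_M(x')$. Lemma \ref{exchange}(1) gives $(L,J,u_M)\simeq(L,J,\widetilde w)$.
\end{proof}

From now on assume that $\dim(X|Y)<\infty$, and put
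$$\Lambda=\lfloor2\dim(X|Y)\rfloor+3,\qquad N=\Lambda+9r+1.$$
Since $(\Lambda-2)/2>\dim(X|Y)$, for each $\varepsilon$ there is a cover $\cW=\{W_1,\dots,W_q\}$ by nonempty open sets, $\varepsilon$-fine over $Y$, with
\begin{equation}\label{cover}
\int2\big(\ord(\cW,x)+1\big)\,d\mu(x)<\Lambda\qquad\text{for all }\mu\in M_\Gamma(X).
\end{equation}
Let $\varphi=(\varphi_1,\dots,\varphi_q)$ be a partition of unity with ${\rm supp}\,\varphi_i\subseteq W_i$.

\begin{lemma}\label{code}
Let $B$ be a real $k\times q$ matrix all of whose square minors are nonzero. There are $\gamma\in C(X,\bR^{r+1})$ and $g'\in C(X,\bR^N)$ such that $(\gamma,B\varphi)\simeq g'$ in $\bR^n$ for every $n\geq\max(k,\Lambda)+9r+2$.
\end{lemma}

\begin{proof}
Choose continuous functions $\psi_i$ with $1_{{\rm supp}\,\varphi_i}\leq\psi_i\leq1_{W_i}$. Number the rows of $B$ from $0$, and put
$$L=\min\Big(k,\ 2\sum_i\psi_i\Big),\qquad w_j=\omega(L-j)\,(B\varphi)_j\quad(0\leq j<k).$$
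By \eqref{cover}, Lemma \ref{transport} applies. It gives $J$ and $\widetilde w$, and we put $\gamma=(L,J)$ and $g'=(L,J,\widetilde w)$.

Suppose that $L(x)=L(x')$ and $w(x)=w(x')$. Then $B\varphi(x)$ and $B\varphi(x')$ agree in the first $\lceil L(x)\rceil$ rows. If $L(x)=k$, they are equal. Otherwise $\varphi(x)-\varphi(x')$ has at most $L(x)$ nonzero entries, and the hypothesis on minors gives $\varphi(x)=\varphi(x')$. Thus $(L,w)$ determines $B\varphi$.

Every mixed map between $(\gamma,B\varphi)$ and $(\gamma,w)$ determines $(\gamma,w)$ and is determined by $(\gamma,B\varphi)$. So all of them define the same relation. By Lemma \ref{exchange}(2), $(\gamma,B\varphi)\simeq(\gamma,w)\simeq g'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Necessity is Proposition \ref{necessary}, and optimality was shown in Section 2.

(1) Apply Lemma \ref{code} with $k=q$, so that $B$ is invertible. If $x\sim_{g'}x'$, then $\varphi(x)=\varphi(x')$. So $x$ and $x'$ lie in one fiber and in one $W_i$, and $\rho(x,x')<\varepsilon$. Thus $\varepsilon$-separating maps into $\bR^N$ exist for all $\varepsilon$. By Theorem \ref{doubling}, $X$ embeds over $Y$ with $2N\leq4\dim(X|Y)+18r+8$ coordinates.

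(2) Let $Y$ be a point. Put $n=N+9r+3$, so that $n\leq2\dim(X|Y)+18r+7$. Let $\overline\cA$ be the closure of $\cA_{N,n}$.

We first show that every $g\in C(X,\bR^{N+1})$ belongs to $\overline\cA$. Given $\delta>0$, take $\cW$ so fine that $g$ varies by less than $\delta$ on each $W_i$. Pick $x_i\in W_i$. Choose an $(N+1)\times q$ matrix $B$ with nonzero square minors whose $i$-th column is within $\delta$ of $g(x_i)$. Then $\|B\varphi-g\|<2\delta$. By Lemma \ref{code} with $k=N+1$,
$$(B\varphi,\eta\gamma)\simeq(\gamma,B\varphi)\in\cA_{N,n}\qquad\text{for all }\eta>0.$$
Letting $\eta$ and then $\delta$ tend to zero gives $g\in\overline\cA$.

For $\psi\in C(X)$ and $\varepsilon>0$, consider the set of $f\in\overline\cA$ such that $x\sim_fx'$ implies $|\psi(x)-\psi(x')|<\varepsilon$. It is open by compactness. It is also dense. Indeed, let $f=\Phi(g,0)$ with $g\in C(X,\bR^N)$. By the previous paragraph, the maps $\Phi(g,\eta\psi,0)$ with $\eta>0$ lie in $\overline\cA$. They belong to our set, and they tend to $f$ as $\eta\to0$.

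Intersect these sets over a countable dense family of functions $\psi$ and over $\varepsilon=1/j$, $j\in\bN$. By Baire's theorem the intersection contains some $f$, and $I_f$ is injective.
\end{proof}

\section{Proof of Theorem \ref{sharp}}

In this section $\Gamma$ is infinite and amenable. We recall the terminology of \cite[Section 3]{Nar24}.

A {\it castle} in $Y$ is a finite family of pairs $(S_i,V_i)$, with $S_i\subseteq\Gamma$ finite and $V_i\subseteq Y$ open, such that the levels $sV_i$, $s\in S_i$, are pairwise disjoint. The {\it uniform Rokhlin property} asks for castles with arbitrarily invariant shapes $S_i$ whose complement has arbitrarily small measure, uniformly over $M_\Gamma(Y)$. {\it Comparison} means the following. If $B$ is closed, $O$ is open and $\mu(B)<\mu(O)$ for all $\mu\in M_\Gamma(Y)$, then $B$ is covered by finitely many open sets $U_j$ having pairwise disjoint translates $t_jU_j\subseteq O$.

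A {\it marker set} is an open set meeting every orbit. Finitely many of its translates cover $Y$. So its measure is bounded below on $M_\Gamma(Y)$, and it contains the closure of another marker set. The uniform Rokhlin property implies that for each finite $H\subseteq\Gamma$ there is an {\it $H$-free} marker set $U$, meaning that the sets $hU$, $h\in H$, are pairwise disjoint \cite[Section 3]{Nar24}.

\begin{lemma}\label{split}
Every marker set $O$ contains any prescribed finite number of pairwise disjoint marker sets.
\end{lemma}

\begin{proof}
Choose a finite $F\subseteq\Gamma$ such that $Fy$ meets $O$ for all $y$. Choose $t_0,\dots,t_p$ with the sets $Ft_l$ pairwise disjoint, and a $\bigcup_lFt_l$-free marker set $U$. The sets $O\cap Ft_lU$ are as required.
\end{proof}

Fix $m$ and $0<\delta<1$ with $\mdim(X|Y)<m$ and $2m<(1-\delta)n$. Fix a finite $H\subseteq\Gamma$ with $|H|>2/\delta$, and an $H$-free marker set $O_*$. If $T\subseteq\Gamma$ is finite and nonempty with $|HT|\leq2|T|$, then
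\begin{equation}\label{sparse}
|\{s\in T:sy\in O_*\}|<\delta|T|\qquad\text{for all }y\in Y,
\end{equation}
because the corresponding sets $Hs$ are disjoint subsets of $HT$. Say that $f\in C(X,\bR^n)$ {\it has a reserve} if it vanishes on $\pi^{-1}(O)$ for some marker set $O\subseteq O_*$.

The idea is to write the data of each tile of a tower on the preceding tile. Once a tile has been read, the old map is known on it, and the perturbation written there can be recovered. The reserve starts this induction.

\begin{lemma}\label{reserve}
Suppose that $f_0$ has a reserve, and let $\varepsilon,\eta>0$. Then there is an $\varepsilon$-separating $f$ which has a reserve and satisfies $\|f-f_0\|<\eta$.
\end{lemma}

\begin{proof}
Decrease $\varepsilon$ so that $\rho(x,x')<\varepsilon$ implies $\|f_0(x)-f_0(x')\|<\eta/2$. Let $f_0$ vanish over the marker set $O\subseteq O_*$. Choose a continuous $\theta\colon Y\to[0,1]$ that equals $1$ off $O$ and vanishes on a marker set $O'\subseteq O$.

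Choose $c=(c_1,\dots,c_p)\in C(X,\bR^p)$ whose fibers have diameter less than $\varepsilon$. By Lemma \ref{split}, choose disjoint marker sets $O_0,\dots,O_p\subseteq O'$. Fix $0<\beta<1$ with $\mu(O_l)>\beta$ for all $l$ and all $\mu\in M_\Gamma(Y)$.

{\it Step 1: tiles and towers.} Put $d(T)=\lfloor(1-\delta)n|T|\rfloor$. Call a nonempty finite set $T$ {\it good} if $|HT|\leq2|T|$ and there is $c_T\in C(X,\bR^{d(T)})$ such that the fibers of $(\pi,c_T)$ have $\rho_T$-diameter less than $\varepsilon$. A $d$-dimensional polyhedron embeds in $\bR^{2d+1}$. So by \eqref{wdim}, every sufficiently invariant set is good.

We use the Ornstein--Weiss quasi-tiling theorem \cite{OW87}, in the form \cite[Lemma 3.1]{Liang}, and pass to disjoint subsets of the tiles. It gives a constant $C$ such that every sufficiently invariant $S$ contains disjoint good sets $T_1,\dots,T_u$, each of size at most $C$, covering at least $(1-\beta/4)|S|$ points. Order them so that $|T_1|\geq\dots\geq|T_u|$, and put $S^\circ=T_2\cup\dots\cup T_u$. If $|S|\geq4C/\beta$, then $|S^\circ|\geq(1-\beta/2)|S|$.

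Take a castle $(S_i,V_i)$ with shapes of this kind whose complement has measure less than $\beta/2$ for all invariant measures. Fix such tiles in each $S_i$. By compactness of $M_\Gamma(Y)$, there are open sets $V_i'$ with $\overline{V_i'}\subseteq V_i$ such that the castle $(S_i,V_i')$ satisfies the same bound. The closed set
$$B=Y\setminus\bigcup_iS_i^\circ V_i'$$
then has $\mu(B)\leq1-(1-\beta/2)^2<\beta$ for all invariant $\mu$. Choose continuous $\chi_i\colon Y\to[0,1]$, supported in $V_i$ and equal to $1$ on $V_i'$.

{\it Step 2: approximating $f_0$.} By Lemma \ref{factor}(2), there are continuous maps $h$ and $h_{T,s}$, for each tile $T$ and $s\in T$, such that for all $x$
$$\|f_0(x)-h(\pi x,c(x))\|<\eta/2,\qquad\|f_0(sx)-h_{T,s}(\pi x,c_T(x))\|<\eta/2.$$
If $\pi x\in V_i$ and $s$ lies in a tile $T\subseteq S_i^\circ$, put
$$f_1(sx)=\chi_i(\pi x)\,h_{T,s}(\pi x,c_T(x))+(1-\chi_i(\pi x))\,h(\pi(sx),c(sx)).$$
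At all other points put $f_1=h\circ(\pi,c)$. Then $f_1$ is continuous and $\|f_1-f_0\|<\eta/2$. Since $(\theta\circ\pi)f_0=f_0$, we also have $\|(\theta\circ\pi)f_1-f_0\|<\eta/2$.

{\it Step 3: the perturbations.} For $1\leq l\leq p$, comparison gives open sets $U_{l,j}$ covering $B$, with disjoint translates $t_{l,j}U_{l,j}\subseteq O_l$. Choose continuous $\psi_{l,j}\geq0$ supported in $U_{l,j}$, with $\sum_j\psi_{l,j}>0$ on $B$. Define
$$g_0(t_{l,j}x)=\big(\psi_{l,j}(\pi x)\,c_l(x),\,0,\dots,0\big)\qquad\text{for }\pi x\in U_{l,j},$$
and $g_0=0$ elsewhere.

For consecutive tiles $T_j,T_{j+1}$ of $S_i$, choose a linear map $A_{i,j}\colon\bR^{d(T_{j+1})}\to(\bR^n)^{T_j}$ such that any $d(T_{j+1})$ of its rows are independent. A Vandermonde matrix will do. Define
$$g_1(sx)=\chi_i(\pi x)\,\big(A_{i,j}\,c_{T_{j+1}}(x)\big)_s\qquad\text{for }\pi x\in V_i,\ s\in T_j,$$
and $g_1=0$ elsewhere. Both $g_0$ and $g_1$ are continuous. For small $\lambda>0$, the map
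$$f=(\theta\circ\pi)(f_1+\lambda g_1)+\lambda g_0$$
satisfies $\|f-f_0\|<\eta$. It vanishes over $O_0$, so it has a reserve.

{\it Step 4: separation.} Let $x\sim_fx'$ and $y=\pi x$. We first note that
\begin{equation}\label{bad}
sy\in B\quad\text{implies}\quad c(sx)=c(sx').
\end{equation}
Indeed, for each $l$ choose $j$ with $\psi_{l,j}(sy)>0$. Since $\theta$ vanishes on $O_l$, the equality $f(t_{l,j}sx)=f(t_{l,j}sx')$ gives $c_l(sx)=c_l(sx')$. In particular, $\rho(x,x')<\varepsilon$ if $y\in B$.

Otherwise $y\in s_0V_i'$ for some $i$ and some $s_0\in S_i^\circ$. Put $x_0=s_0^{-1}x$, $x_0'=s_0^{-1}x'$ and $y_0=s_0^{-1}y$, so that $\chi_i(y_0)=1$. Let $T_1,\dots,T_u$ be the tiles of $S_i$. For $s\in T_1$ we have $sy_0\in B$, and $f_1=h\circ(\pi,c)$ over $sy_0$. By \eqref{bad}, $f_1(sx_0)=f_1(sx_0')$ for all $s\in T_1$.

Suppose that $j<u$ and that $f_1(sx_0)=f_1(sx_0')$ for all $s\in T_j$. Off $\pi^{-1}(O_*)$ we have $f=f_1+\lambda g_1$. So $g_1(sx_0)=g_1(sx_0')$ for every $s\in T_j$ with $sy_0\notin O_*$. By \eqref{sparse}, these sites account for at least
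$$(1-\delta)n|T_j|\geq d(T_{j+1})$$
rows of $A_{i,j}$. Hence $c_{T_{j+1}}(x_0)=c_{T_{j+1}}(x_0')$. This implies $f_1(sx_0)=f_1(sx_0')$ and $\rho(sx_0,sx_0')<\varepsilon$ for all $s\in T_{j+1}$.

By induction, $\rho(sx_0,sx_0')<\varepsilon$ for all $s\in S_i^\circ$. Taking $s=s_0$ gives $\rho(x,x')<\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
The zero map has a reserve. Applying Lemma \ref{reserve} repeatedly, we obtain maps $f^{(j)}$ with reserves such that $f^{(j)}$ is $1/j$-separating. Being $1/j$-separating is an open condition. So we may take the successive perturbations small enough that $f^{(j)}$ converges uniformly to a map $f$ which is $1/j$-separating for every $j$. Then $(\pi,I_f)$ is injective. Optimality is Example \ref{half}.
\end{proof}

\end{document}
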